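\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}\newcommand{\bI}{\mathbf I}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\title{A CLT for the LSS of large dimensional kernel matrices\\ with polynomially many samples}
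\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem (CLT) for the linear spectral statistics (LSS) of inner-product kernel matrices built from $n$ uniform points on the sphere in $\mathbb R^d$, where $n$ is of order $d^\alpha$ for any $\alpha>0$. The kernel need not be continuous, and it may produce a growing number of diverging spiked eigenvalues. The fluctuations are of order one. Their covariance is explicit and does not depend on the spiked part of the kernel. It contains a fourth moment of the remaining part, so the Gaussian equivalence principle, which gives the limiting spectrum, fails for the fluctuations. The results are applied to the log-determinant in Gaussian process regression and to dense random geometric graphs.
\end{abstract}

\noindent\textit{MSC:} Primary 60B20; secondary 60F05.\\
\textit{Keywords:} kernel matrix, linear spectral statistic, polynomial regime, Schur complement, Hoeffding decomposition.

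\section{Introduction}

Consider the $n\times n$ kernel matrix $\bA$ with a constant diagonal and with
\[
[\bA]_{ij}=n^{-1/2}F_d(t_{ij}),\qquad t_{ij}=\sqrt d\,\langle x_i,x_j\rangle,\qquad i\ne j,
\]
where $x_1,\dots,x_n$ are independent uniform points on the unit sphere of $\mathbb R^d$ and $F_d$ is a real function. For a test function $\varphi$, the sum $\tr\varphi(\bA)$ is a linear spectral statistic (LSS).

The first-order behavior of these sums is well understood. For $n\asymp d$, the limiting spectrum was found by El Karoui (2010), Cheng and Singer (2013) and Do and Vu (2013), and the spectral norm by Fan and Montanari (2019). Lu and Yau (2022) and Misiakiewicz (2022) treated the polynomial regime $n\asymp d^\ell$. They showed that the limit is the same as for a combination of Gaussian matrices, a fact known as Gaussian equivalence. Dubova, Lu, McKenna and Yau (2023) extended the law to other data distributions and to non-integer exponents, and Kogan, Nandy and Huang (2024) studied the extreme eigenvalues. See also Cheng and Mikulincer (2026) for tensor powers.

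Much less is known about fluctuations. A linear kernel gives a sample covariance matrix, for which CLTs were proved by Bai and Silverstein (2004) and, with dependent coordinates, by Gu\'edon, Lytova, Pajor and Pastur (2014) and Yin and Zhou (2026). Lytova (2018) obtained a CLT, on the scale $\sqrt d$, for tensor products of two independent vectors. Hirsch, Nam, Otto and Svane (2026) treated spatial networks in a growing window, where the variance is of the order of the volume. We know of no CLT for general LSS of a nonlinear kernel in the polynomial regime, even for $n\asymp d$. Three examples show where one is needed.

\begin{itemize}
\item \textit{\textbf{Gaussian process regression}} (Rasmussen and Williams, 2006). For a kernel matrix $\bA=(\chi(\langle x_i,x_j\rangle))$ and noise variance $\lambda$, the marginal likelihood and the information gain both involve $\log\det(\bA+\lambda\bI)$.
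\item \textit{\textbf{Random geometric graphs}} (Bubeck, Ding, Eldan and R\'acz, 2016). If $i$ and $j$ are joined when $t_{ij}\ge\tau$, the normalized adjacency matrix is $\bA$ with an indicator kernel.
\item \textit{\textbf{Thresholded correlation matrices}}. The sample correlations of $n$ independent Gaussian variables, each observed $d+1$ times, are distributed as the $\langle x_i,x_j\rangle$. Thresholding them gives $\bA$, and $\alpha>1$ means that there are far more variables than observations.
\end{itemize}

In all these examples $\bA$ is typically unbounded. If $d^{\ell-1}\ll n\lesssim d^\ell$, we split $F_d=p_d+f_d$ into a polynomial of degree less than $\ell$ and its orthogonal remainder. Then
\begin{equation}\label{dec}
\bA=\bS+\bB+\delta_d\bI,\qquad [\bS]_{ij}=\frac{p_d(t_{ij})}{\sqrt n},\qquad [\bB]_{ij}=\frac{f_d(t_{ij})}{\sqrt n}\mathbf 1_{\{i\neq j\}},
\end{equation}
where $t_{ii}=\sqrt d$. The matrix $\bS$ has rank $O(d^{\ell-1})$, and its nonzero eigenvalues typically diverge.

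Liu, Hu, Bai and Song (2022) dealt with finitely many diverging spikes of a sample covariance matrix. They separated the unbounded block from the bounded one by block inversion, and observed that the sizes of the spikes cancel from its effect on the bulk. That idea is our starting point. Here the number of spikes grows, and the spiked space is a function of the same points that generate the bulk.

The contributions of this paper are as follows. First, we prove a CLT with an explicit covariance for every exponent $\alpha>0$, with no smoothness assumption on the kernel. Second, we show that the spikes have no effect on the limit, although they can be correlated with it. Third, we show that Gaussian equivalence fails at the level of fluctuations. The results are limited to spherical data, and the statistics are centered at their expectations, for which we give no closed form.

The proof combines the block decomposition with the decomposition of Hoeffding (1948). Rotation invariance removes the first Hoeffding component of the log-determinant. The component of order $r$ is asymptotically a sum over cycles of length $r$, with an effective kernel in which the spikes have cancelled. Cycle expansions of this kind are known for matrices with independent entries; see Aizenman, Lebowitz and Ruelle (1987) and Banerjee and Ma (2017). We also use iterated Efron--Stein inequalities (Houdr\'e, 1997) and a covariance identity as in Chatterjee (2008). Lemma \ref{linear} is a spherical version of a moment bound of Taqqu (1977). The near orthogonality of low-degree harmonics on a sample was used for kernel methods by Ghorbani, Mei, Misiakiewicz and Montanari (2021).

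Section \ref{s2} gives the notation and assumptions, Section \ref{s3} the main results, and Section \ref{s4} the applications. The proofs are in Section \ref{s5}, and some calculations are left to the Appendix.

\section{Notation and assumptions}\label{s2}

Integrals over the sphere are taken with respect to the uniform probability measure. We write $\|\cdot\|_q$ for the $L^q$ norm over all random variables present, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Hilbert--Schmidt norm. Covariances are bilinear, $\Cov(U,V)=\E UV-\E U\,\E V$, and $U^\circ=U-\E U$. Limits are taken as $d\to\infty$, and constants $C,c$ do not depend on $d$. The variable $Z$ is standard normal, and $h_a$ are the orthonormal Hermite polynomials.

For a function $u$ of one variable we write $u(x,y)=u(\sqrt d\langle x,y\rangle)$. Such kernels are called zonal. They are exactly the kernels that are invariant under simultaneous rotations. Let $Q_a$ be the orthonormal polynomials for the law of $t_{12}$, so that $Q_a\to h_a$ pointwise. Let $Y_{a1},\dots,Y_{aN_a}$ be an orthonormal basis of the spherical harmonics of degree $a$. The dimension $N_a$ increases with $a$, and $N_1=d$, $N_a\sim d^a/a!$. The addition formula reads
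\begin{equation}\label{add}
Q_a(x,y)=N_a^{-1/2}\sum_iY_{ai}(x)Y_{ai}(y),\qquad Q_a(\sqrt d)=\sqrt{N_a}.
\end{equation}
Hence the kernel $u=\sum u_aQ_a$ acts on harmonics of degree $a$ as multiplication by $u_a/\sqrt{N_a}$, and
\[
(u*v)(x,y):=\int u(x,w)v(w,y)\,dw=\sum_a u_av_aN_a^{-1/2}Q_a(x,y).
\]

\begin{assumption}\label{a1}
The points $x_1,\dots,x_n$ are independent and uniform on the unit sphere of $\mathbb R^d$.
\end{assumption}

\begin{assumption}\label{a2}
For some integer $\ell\ge1$ and some $\epsilon>0$, we have $n\ge d^{\ell-1+\epsilon}$ and $n/N_\ell\to\kappa\in[0,\infty)$.
\end{assumption}

\begin{remark}
This covers $n\sim cd^\alpha$ for all $c,\alpha>0$, with $\ell=\lceil\alpha\rceil$. Here $\kappa=c\,\ell!$ if $\alpha$ is an integer, and $\kappa=0$ otherwise.
\end{remark}

\begin{assumption}\label{a3}
The matrix $\bA$ is given by \eqref{dec}, with $\delta_d\to\delta\in\mathbb R$. The polynomial $p_d=\sum_{a<\ell}\mu_aQ_a$ has real coefficients, depending on $d$, with $|\mu_a|\le d^C$. The real function $f_d$ is orthogonal to $Q_0,\dots,Q_{\ell-1}$, satisfies $\sup_d\|f_d(t_{12})\|_q<\infty$ for every $q<\infty$, and converges almost everywhere to a function $f$.
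\end{assumption}

\begin{remark}\label{fixed}
Let $F_d=F$ be a fixed measurable function of polynomial growth, and let the diagonal of $\bA$ be zero. This is the model of Cheng and Singer (2013) and Lu and Yau (2022). Take for $p_d$ the projection of $F$ on the polynomials of degree less than $\ell$. Then Assumption \ref{a3} holds with
\[
f=F-\sum_{a<\ell}\E[F(Z)h_a(Z)]\,h_a,\qquad \delta_d=-p_d(\sqrt d)/\sqrt n\to0 .
\]
Unbounded $\mu_a$ are allowed in order to include the kernels of Theorem \ref{t3}.
\end{remark}

\section{Main results}\label{s3}

Put $\mu=\E f(Z)h_\ell(Z)$ and $\nu=\E f(Z)^2-\mu^2$. For nonreal $z$, let $m=m(z)$ be the unique solution with $\Im m\,\Im z>0$ of
\begin{equation}\label{meq}
-\frac1m=z-\delta+\nu m+\frac{\mu^2m}{1+\mu\sqrt\kappa\,m}.
\end{equation}
This is the equation of the limiting spectral distribution of Lu and Yau (2022). Define the effective kernel
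\begin{equation}\label{g}
g_z=m(z)\,(f-\mu h_\ell)+\frac{\mu\, m(z)}{1+\mu\sqrt\kappa\,m(z)}\,h_\ell ,
\end{equation}
and put $\omega(z,w)=\E g_z(Z)g_w(Z)$. The Appendix shows that $|\omega|<1$. Our covariance function is
\begin{equation}\label{cov}
\mathcal C(z,w)=-2\log(1-\omega)-2\omega-\omega^2+\tfrac12\Cov\big(g_z(Z)^2,g_w(Z)^2\big),\qquad \omega=\omega(z,w).
\end{equation}
We begin with $L(z)=\tr\log(\bA-z\bI)$, where the logarithm is the principal one.

\begin{thm}\label{t1}
Under Assumptions \ref{a1}--\ref{a3}, the finite-dimensional distributions of $(L^\circ(z))_{z\notin\mathbb R}$ converge to those of a centered Gaussian process $\mathcal G$ with
\[
\overline{\mathcal G(z)}=\mathcal G(\bar z),\qquad \E\,\mathcal G(z)\mathcal G(w)=\mathcal C(z,w).
\]
The covariances also converge. For all large $d$ and all $z$ with $\eta=|\Im z|>0$,
\begin{equation}\label{varL}
\|L^\circ(z)\|_2\le C\,(1+|z|^2)^2(1+\eta^{-1})^2\eta^{-2}.
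\end{equation}
\end{thm}

The next theorem passes to smooth test functions.

\begin{thm}\label{t2}
Under Assumptions \ref{a1}--\ref{a3}, let $\varphi$ be a real $C^6$ function with compact support. Then
\[
\tr\varphi(\bA)-\E\tr\varphi(\bA)\stackrel d\longrightarrow N(0,V(\varphi)),
\]
and the variance converges to $V(\varphi)$, where
\[
V(\varphi)=\lim_{\eta\downarrow0}\frac1{2\pi^2}\iint\varphi'(x)\varphi'(y)\,\Re\big[\mathcal C(x+i\eta,y-i\eta)-\mathcal C(x+i\eta,y+i\eta)\big]\,dx\,dy .
\]
\end{thm}

Joint convergence for several test functions follows by linearity.

\begin{remark}
The polynomial $p_d$ does not appear in \eqref{cov}. If $\kappa=0$, then $g_z=m(z)f$, and \eqref{cov} is the covariance for a Wigner matrix with zero diagonal and entries distributed as $f(Z)$; compare Bai and Yao (2005). The relevant fourth moment is therefore that of the truncated function $f$, and not that of the entries of $\bA$.
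\end{remark}

\begin{remark}\label{dependent}
The spiked and bulk parts are asymptotically independent in Liu, Hu, Bai and Song (2022). This can fail here. Suppose that $p_d$ converges to a polynomial $p$. Our proof shows that $(\tr\bS^2)^\circ$ and $L^\circ(z)$ are jointly asymptotically Gaussian, with covariance $-\Cov(p(Z)^2,g_z(Z)^2)$. This is nonzero for $\ell=2$, $p=h_1$ and $f=h_2$, because $\Cov(Z^2,h_2(Z)^2)=4$.
\end{remark}

\section{Application}\label{s4}

We first consider the log-determinant of Gaussian process regression. Let $\chi(s)=\sum_{a\ge0}b_as^a$, with $b_a\ge0$ and $\sum b_a<\infty$. The Gaussian (radial basis function) kernel on the sphere has this form.

\begin{thm}[CLT for the log-determinant]\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold with $\kappa>0$, and let $\bA=(\chi(\langle x_i,x_j\rangle))_{i,j\le n}$. For $\lambda>0$, let $m$ be the positive solution of
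\[
\frac1m=\lambda+\sum_{a>\ell}b_a+\frac{b_\ell}{1+\kappa b_\ell m},\qquad\text{and put}\quad \omega=\frac{\kappa b_\ell^2m^2}{(1+\kappa b_\ell m)^2}.
\]
Then $\log\det(\bA+\lambda\bI)-\E\log\det(\bA+\lambda\bI)\stackrel d\longrightarrow N(0,\sigma^2)$, where
\[
\sigma^2=-2\log(1-\omega)-2\omega+\tfrac12\big(\E h_\ell(Z)^4-3\big)\,\omega^2 .
\]
\end{thm}

\begin{remark}
Gaussian equivalence replaces the harmonics of degree $\ell$ by independent Gaussian features. By Bai and Silverstein (2004), the resulting Wishart model has variance $-2\log(1-\omega)$. Normalizing the Gaussian feature vectors gives $-2\log(1-\omega)-2\omega$, by Theorem \ref{t3} with a linear kernel. Neither model produces the last term of $\sigma^2$. That term is $6\omega^2$ for $\ell=2$ and $45\omega^2$ for $\ell=3$.
\end{remark}

Next we consider random geometric graphs with a fixed limiting edge density.

\begin{thm}[CLT for geometric graphs]\label{t4}
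Let Assumptions \ref{a1} and \ref{a2} hold. Fix $\tau\in\mathbb R$, and let $\sqrt n\bA$ be the adjacency matrix of the graph in which $i\ne j$ are joined when $t_{ij}\ge\tau$. Put
\[
c_0=\mathbb P(Z\ge\tau),\qquad c_a=\frac{e^{-\tau^2/2}\,h_{a-1}(\tau)}{\sqrt{2\pi a}}\quad(a\ge1).
\]
Then Theorems \ref{t1} and \ref{t2} hold with
\[
\delta=0,\qquad f=\mathbf 1_{[\tau,\infty)}-\sum_{a<\ell}c_ah_a,\qquad \mu=c_\ell,\qquad \nu=c_0-\sum_{a\le\ell}c_a^2 .
\]
\end{thm}

\section{Technical proofs}\label{s5}

\subsection{Reductions and standard facts}

By conjugation we may take $\eta=\Im z>0$. We assume $\delta_d=0$ until the last step of the proof of Theorem \ref{t1}. We write $p,f$ for $p_d,f_d$ when no confusion can arise, and $F=p+f=\sum_a\mu_aQ_a$.

For fixed $z$, the notation $O_*(a_n)$ or $o_*(a_n)$ means that the $L^q$ norm is $O(a_n)$ or $o(a_n)$ for every $q<\infty$. By H\"older's inequality, an $O_*(1)$ variable that tends to zero in probability is $o_*(1)$. We use four standard facts.

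\begin{enumerate}
\item[(F1)] A polynomial $P$ of degree at most $J$ on the sphere satisfies $\|P\|_q\le C_{q,J}\|P\|_2$, uniformly in $d$ (Beckner, 1992).
\item[(F2)] If $u=\sum_{a\ge J}u_aQ_a$ is real, then $|(u*u)(x,y)|\le C_J\|u\|_2^2\,(|\langle x,y\rangle|^J+d^{-J/2})$. The Appendix gives the short proof.
\item[(F3)] For fixed $v$, the array $(t_{ij})_{i<j\le v}$ converges in total variation to an array of independent standard normal variables. Indeed, the Gram matrix of $x_1,\dots,x_v$ has density proportional to $\det^{(d-v-1)/2}$ (Muirhead, 1982, Section 5.1). Also $t_{12}=O_*(1)$ and $\mathbb P(|t_{12}|>s)\le2e^{-s^2/2}$.
\item[(F4)] Let $\mathbf X$ be a sum of independent positive semidefinite $M\times M$ matrices, each of norm at most $\rho$, with $\E\mathbf X\succeq\frac34\bI$. Then $\mathbb P(\mathbf X\not\succeq\frac12\bI)\le Me^{-c/\rho}$ (Tropp, 2012, Theorem 1.1).
\end{enumerate}

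Since $n\le Cd^\ell$, (F2) and (F3) give $\mu_\ell\to\mu$, $\sum_{a>\ell}\mu_a^2\to\nu$ and
\begin{equation}\label{ff}
(f*f)(x_1,x_2)=O_*(n^{-1/2}).
\end{equation}

\subsection{Preliminary definitions and lemmas}

Let $Y=(y_1,\dots,y_{n'})$ be a sample of independent uniform points, with $n'-n$ bounded. Let $\bA_Y$ be its kernel matrix, still normalized by $\sqrt n$, and let $\bG=(\bA_Y-z\bI)^{-1}$. For further independent uniform points $x,x'$, put $\ba(x)=n^{-1/2}(F(x,y_j))_{j\le n'}$ and
\[
D_Y(x)=\frac{p(\sqrt d)}{\sqrt n}-z-\ba(x)^\top\bG\ba(x),\qquad
K_Y(x,x')=F(x,x')-\sqrt n\,\ba(x)^\top\bG\ba(x').
\]
The subscript $Y$ is often omitted. Suppose that points $x_1,\dots,x_r$ are appended to $Y$. The Schur complement of $\bA_Y-z\bI$ in the enlarged matrix is
\begin{equation}\label{H}
\bH=\bD+\bE,\qquad \bD=\operatorname{diag}(D(x_i)),\qquad [\bE]_{ij}=n^{-1/2}K(x_i,x_j)\mathbf 1_{\{i\ne j\}} .
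\end{equation}
Since $\Im\bG\succeq0$, we have $\Im\bH\preceq-\eta\bI$. In particular $\|\bH^{-1}\|\le1/\eta$ and $|D(x)|\ge\eta$.

Let $Y_j$ be $Y$ with $y_j$ removed. Gaussian elimination gives
\begin{gather}
K_{Y\cup y}(x,x')=K_Y(x,x')-\frac{K_Y(x,y)K_Y(y,x')}{\sqrt n\,D_Y(y)},\qquad
D_{Y\cup y}(x)=D_Y(x)-\frac{K_Y(x,y)^2}{n\,D_Y(y)},\label{one}\\
[\bG\ba(x)]_j=\frac{K_{Y_j}(y_j,x)}{\sqrt n\,D_{Y_j}(y_j)}.\label{Ga}
\end{gather}

The first lemma replaces hypercontractivity for kernels that are not polynomials.

\begin{lemma}\label{linear}
Fix $Y$ with $|\langle y_i,y_j\rangle|\le d^{-1/4}$ for all $i\ne j$, and let $\bR=((f*f)(y_i,y_j))_{i,j}$. For every $q<\infty$, all large $d$ and all $\xi\in\mathbb C^{n'}$,
\[
\Big\|\sum_j\xi_jf(\cdot,y_j)\Big\|_{L^q(dx)}\le C_q\big(\xi^*(\bI+\bR)\xi\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $\xi$ real and $q$ even. Let $J=2q\ell$, and split $f=f_1+f_2$ into degrees below $J$ and degrees at least $J$. The sum formed with $f_1$ is a polynomial whose squared $L^2$ norm is at most $\xi^\top\bR\xi$. It is therefore controlled by (F1). By (F1) again, $f_2$ is bounded in every $L^s$, $s<\infty$.

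Expand the $q$th power of the sum formed with $f_2$. By H\"older's inequality, the terms in which every index occurs at least twice contribute at most $C|\xi|^q$.

In any other term, some point $y=y_j$ occurs exactly once. Let $\mathcal V$ be the span of the other points in that term, and let $O$ be a Haar orthogonal map fixing $\mathcal V$ pointwise. The product of the other factors is invariant under $O$. So we may replace $f_2(\cdot,y)$ by $\E_Of_2(\cdot,Oy)$, whose squared $L^2$ norm is $\E_O(f_2*f_2)(y,Oy)$.

The points are nearly orthonormal, so the projection of $y$ on $\mathcal V$ has squared length at most $Cd^{-1/2}$. Hence $|\langle y,Oy\rangle|\le Cd^{-1/2}+|T|$, where $T$ is a coordinate of a uniform point on the unit sphere of $\mathcal V^\perp$. By (F2), the squared norm above is at most $Cd^{-J/2}$. By the Cauchy--Schwarz inequality, these terms contribute at most
\[
Cd^{-J/4}\Big(\sum_j|\xi_j|\Big)^q\le Cd^{-J/4}n^{q/2}|\xi|^q\le C|\xi|^q.\qedhere
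\]
\end{proof}

The next lemma is the block decomposition. The sizes of the spikes cancel exactly, and they remain only inside a resolvent of norm at most $1/\eta$.

\begin{lemma}\label{block}
For every $q<\infty$ and all large $d$, uniformly in $z$,
\[
\|K(x,x')\|_q+\|D(x)\|_q\le C_q(1+|z|^2)(1+\eta^{-1}).
\]
\end{lemma}

\begin{proof}
Let $M=\sum_{a<\ell}N_a$. Let $\psi(x)\in\mathbb R^M$ list the values $n^{-1/2}Y_{ai}(x)$ for $a<\ell$, and let $\bm\Psi$ have rows $\psi(y_j)^\top$. By \eqref{add}, $|\psi(x)|^2=M/n$ and $n^{-1/2}p(x,x')=\psi(x)^\top\bm\Lambda\psi(x')$, where $\bm\Lambda$ is diagonal with entries $\mu_a\sqrt{n/N_a}$. Thus $\bA_Y=\bm\Psi\bm\Lambda\bm\Psi^\top+\bB$, where $\bB$ is now formed from $Y$.

Let $\Omega$ be the event that $\bm\Psi^\top\bm\Psi\succeq\frac12\bI$ and that $Y$ satisfies the hypothesis of Lemma \ref{linear}. Since $n/M\ge cd^\epsilon$, (F3) and (F4) show that $\mathbb P(\Omega^c)$ is smaller than any power of $1/d$. The definitions bound the $L^{2q}$ norms of $K$ and $D$ by $d^C(1+|z|)(1+\eta^{-1})$. So the contribution of $\Omega^c$ is negligible.

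On $\Omega$, define
\[
\bw(x)=\bm\Psi(\bm\Psi^\top\bm\Psi)^{-1}\psi(x),\qquad \bb(x)=n^{-1/2}(f(x,y_j))_j,\qquad \bu(x)=\bb(x)-(\bB-z\bI)\bw(x).
\]
Then $\psi=\bm\Psi^\top\bw$, and hence $\ba=(\bA_Y-z\bI)\bw+\bu$. Substituting this in the definitions gives
\begin{equation}\label{cancel}
K(x,x')=f(x,x')+\sqrt n\,\Xi(x,x'),\qquad D(x)=-z+\Xi(x,x),
\end{equation}
where
\[
\Xi(x,x')=-\bw(x)^\top\bb(x')-\bu(x)^\top\bw(x')-\bu(x)^\top\bG\,\bu(x').
\]

Put $\bm\Sigma=n^{-1}(1+|z|^2)(\bI+\bR+\bB^2)$. The vector $\bw(x)$ is a polynomial in $x$ of degree less than $\ell$, and $\int\bw\bw^\top dx\preceq(2/n)\bI$. By (F1) and Lemma \ref{linear}, each $\bv\in\{\bw,\bb,\bu\}$ satisfies
\[
\|\xi^\top\bv\|_{L^q(dx)}\le C|\bm\Sigma^{1/2}\xi|\qquad(\xi\in\mathbb C^{n'}).
\]
For $q\ge2$ and any matrix $\bT$ depending only on $Y$, Minkowski's inequality then gives $\|\,|\bT\bv|\,\|_{L^q(dx)}\le C\|\bm\Sigma^{1/2}\bT^\top\|_F$. For two such vectors $\bv,\tilde\bv$ it follows that
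\begin{align*}
\|\bv(x)^\top\bT\tilde\bv(x')\|_{L^q(dx\,dx')}&\le C\|\bm\Sigma^{1/2}\bT^\top\bm\Sigma^{1/2}\|_F\le C\|\bT\|\,\|\bm\Sigma\|_F,\\
\|\bv(x)^\top\bT\tilde\bv(x)\|_{L^q(dx)}&\le C\|\bT\|\tr\bm\Sigma\le C\sqrt n\,\|\bT\|\,\|\bm\Sigma\|_F .
\end{align*}
We use these bounds with $\bT=\bI$ and $\bT=\bG$.

It remains to show that $\|\bR\|_F$ and $\|\bB^2\|_F$ are $O_*(\sqrt n)$. The diagonal entries of both matrices are $O_*(1)$. The off-diagonal entries of $\bR$ are $O_*(n^{-1/2})$ by \eqref{ff}. For $i\ne j$, and given $y_i,y_j$, the entry $[\bB^2]_{ij}$ is $n^{-1}$ times a sum of $n'-2$ independent terms. These terms have mean $[\bR]_{ij}$ and bounded moments. So $[\bB^2]_{ij}=O_*(n^{-1/2})$ by Rosenthal's inequality, and the lemma follows.
\end{proof}

From now on $z$ is fixed. Let $k(x,x')=\E[K(x,x')\mid x,x']$, which is a zonal kernel. Let $g_{z,d}$ be defined by \eqref{g}, with $f_d$ and $Q_\ell$ in place of $f$ and $h_\ell$.

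\begin{lemma}\label{mean}
We have $1/D(x)=m(z)+o_*(1)$ and $m(z)k=g_{z,d}+o_*(1)$.
\end{lemma}

\begin{proof}
By \eqref{one} and Lemma \ref{block}, removing one point of $Y$ changes $D(x)$ by $O_*(n^{-1})$. The Efron--Stein inequality gives $\E|D(x)-\E[D(x)\mid x]|^2\le C/n$. By rotation invariance, $\E[D(x)\mid x]$ is a constant, which we call $1/m_d$. Thus $1/D(x)=m_d+o_*(1)$.

We have $|1/m_d|\le C$ and $\Im(1/m_d)\le-\eta$. So $m_d$ stays in a compact subset of the upper half-plane, and
\begin{equation}\label{stable}
|1+sm_d|\ge c(1+|s|)\qquad(s\in\mathbb R).
\end{equation}

Let $\tilde k(y_1,x)=\E[K_{Y_1}(y_1,x)/D_{Y_1}(y_1)\mid y_1,x]$. This kernel is zonal. By \eqref{one}, $\tilde k=m_dk+e$ with $\|e\|_2\to0$. Inserting \eqref{Ga} in the definitions of $K$ and $D$ and taking expectations, we get
\[
k=F-\frac{n'}{\sqrt n}\,F*\tilde k,\qquad
\frac1{m_d}=\frac{p(\sqrt d)}{\sqrt n}-z-\frac{n'}n\sum_a\mu_a\tilde k_a .
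\]
With $s_a=\mu_an'/\sqrt{nN_a}$, the first identity reads
\begin{equation}\label{ka}
k_a=\mu_a-s_a\tilde k_a,\qquad\text{that is,}\qquad k_a=\frac{\mu_a-s_ae_a}{1+s_am_d}.
\end{equation}
There are three ranges of $a$.
\begin{itemize}
\item For $a<\ell$, \eqref{stable} gives $|k_a|\le C(\sqrt{N_a/n}+|e_a|)\to0$, whatever the size of $\mu_a$.
\item For $a=\ell$, we have $k_\ell=\mu/(1+\mu\sqrt\kappa\,m_d)+o(1)$.
\item For $a>\ell$, we have $\sup_{a>\ell}|s_a|\to0$, and so $\sum_{a>\ell}|k_a-\mu_a|^2\to0$.
\end{itemize}

In the identity for $1/m_d$, the terms of degree less than $\ell$ add up to
\[
\sum_{a<\ell}\sqrt{N_a/n}\,(\mu_a-s_a\tilde k_a)=\sum_{a<\ell}\sqrt{N_a/n}\,k_a\to0 .
\]
The remaining terms show that $m_d$ satisfies \eqref{meq} up to $o(1)$. Every limit point of $m_d$ therefore solves \eqref{meq}. The solution is unique by the Appendix, so $m_d\to m(z)$. The second claim now holds in $L^2$, and both of its sides are $O_*(1)$.
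\end{proof}

We next regard $K$ as an integral operator on $L^2$ of the sphere.

\begin{lemma}\label{op}
We have $\E\|K\|^4\to0$.
\end{lemma}

\begin{proof}
Append $x_1,\dots,x_4$ to $Y$. Let $G_{ij}$ be the entries of the resolvent of the enlarged matrix, with the new points listed first. Its leading $4\times4$ block is
\[
\bH^{-1}=\bD^{-1}-\bD^{-1}\bE\bD^{-1}+O(\eta^{-3}\|\bE\|^2).
\]
Hence $\sqrt n\,G_{ij}=-m^2K(x_i,x_j)+o_*(1)$ for $i\ne j\le4$. By exchangeability, every off-diagonal entry is $O_*(n^{-1/2})$.

The sum of $G_{ij}\bar G_{jl}G_{ls}\bar G_{si}$ over all indices is the trace of the fourth power of the modulus of the resolvent. It is therefore $O(n)$. A term with exactly three distinct indices has at least three off-diagonal factors, and a term with two distinct indices has at least two. So the terms with a repeated index contribute $O(n^{3/2})$ in expectation. It follows that $n^2\E\, G_{12}\bar G_{23}G_{34}\bar G_{41}\to0$.

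Since $K$ is symmetric, the last quantity equals $|m|^8\,\E\tr(KK^*)^2+o(1)$. Finally, $\|K\|^4\le\tr(KK^*)^2$.
\end{proof}

For a pair $e=\{i,j\}$, write $K_e=K(x_i,x_j)$ and $k_e=k(x_i,x_j)$. Let $\E_Y$ be the expectation over $Y$ alone.

\begin{lemma}\label{decor}
For distinct pairs $e_1,\dots,e_s$ in $\{1,\dots,r\}$,
\[
\E_Y\prod_lK_{e_l}=\prod_lk_{e_l}+o_*(1).
\]
Moreover, $\E_YK_e^2=k_e^2+c_d+o_*(1)$ for a bounded deterministic sequence $c_d$.
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$, and put $\tilde Y_j=(y_1,\dots,y_{j-1},y'_{j+1},\dots,y'_{n'})$. For symmetric functions $U,V$ of the sample, replace the points of $Y'$ by those of $Y$ one at a time in $\E[(U(Y)-U(Y'))V(Y)]$. This gives
\begin{equation}\label{covid}
\Cov_Y(U,V)=\sum_j\E_{Y,Y'}\Cov_y\big(U(\tilde Y_j\cup y)-U(\tilde Y_j),\;V(Y_j\cup y)-V(Y_j)\big).
\end{equation}
In the $j$th term, let $K,D$ refer to $Y_j$ and let $\tilde K,\tilde D$ refer to $\tilde Y_j$. All the bounds below are uniform in $j$. For $e=\{a,b\}$, put $\Theta_e(y)=K(x_a,y)K(y,x_b)/D(y)$, and define $\tilde\Theta_e$ in the same way.

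Take $U=K_{e_1}$ and $V=\prod_{l\ge2}K_{e_l}$. By \eqref{one},
\[
\Cov_Y(U,V)=\frac1n\sum_j\sum_{l\ge2}\E_{Y,Y'}\Big[\Cov_y(\tilde\Theta_{e_1},\Theta_{e_l})\prod_{l'\ne1,l}K_{e_{l'}}\Big]+O_*(n^{-1/2}).
\]
Choose $i\in e_1\setminus e_l$. The inner covariance has the form $\int\tilde K(x_i,y)W(y)\,dy$, where $W(y)=O_*(1)$ does not depend on $x_i$. Its $L^2(dx_i)$ norm is at most $\|\tilde K\|\,\|W\|_{L^2(dy)}$. So it is $o_*(1)$ by Lemma \ref{op}. Thus $\Cov_Y(U,V)=o_*(1)$, and the first claim follows by induction on $s$.

Now take $U=V=K_e$ with $e=\{1,2\}$. The $j$th term of \eqref{covid} is $n^{-1}\E_{Y,Y'}\Cov_y(\tilde\Theta_e,\Theta_e)$. The product of the two means over $y$ is $o_*(1)$, again by Lemma \ref{op}. What remains is the kernel
\[
\Gamma(x_1,x_2)=\frac1n\sum_j\E_{Y,Y'}\int\frac{(K\tilde K)(x_1,y)\,(K\tilde K)(y,x_2)}{D(y)\tilde D(y)}\,dy ,
\]
where $K\tilde K$ is the pointwise product.

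Each integral is the kernel of a product of two Hilbert--Schmidt operators. Its trace norm is at most $\eta^{-2}\|K\tilde K\|_F^2$, which has bounded expectation. So $\Gamma$ has bounded trace norm. It is also zonal, because the joint law of $(Y,Y')$ is rotation invariant. By \eqref{add}, this means $\sum_a|\Gamma_a|\sqrt{N_a}\le C$. Hence $\sum_{a\ge1}|\Gamma_a|^2\le C/d$, and the second claim holds with $c_d=\Gamma_0$.
\end{proof}

Let $\E_i$ be the expectation over $x_i$, and let $P_i=I-\E_i$. For a zonal kernel $u$ and $r\ge2$, define the cycle statistic
\[
W_r(u)=n^{-r/2}\sum_{i_1,\dots,i_r\ \mathrm{distinct}}P_{i_1}\cdots P_{i_r}\prod_{j=1}^ru(x_{i_j},x_{i_{j+1}}),\qquad i_{r+1}=i_1 .
\]

\begin{lemma}\label{cycles}
Consider finitely many statistics $W_r(u_d)$. Suppose that each $u_d$ is $O_*(1)$, converges almost everywhere to some $u$, and has mean zero if $r\ge3$. Then these statistics converge jointly, with all moments, to centered Gaussian variables. Statistics of different orders are uncorrelated in the limit. The limiting covariance of $W_r(u_d)$ and $W_r(v_d)$ is
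\[
2\Cov\big(u(Z)^2,v(Z)^2\big)\quad(r=2),\qquad 2r\big(\E u(Z)v(Z)\big)^r\quad(r\ge3).
\]
\end{lemma}

\begin{proof}
For $r=2$, the summand is $u_d^2-\E u_d^2$. We regard it as a cycle with a single edge, carrying a function of mean zero.

For $r\ge3$, applying $\E_i$ to the product produces a factor $u_d*u_d$. Its squared $L^2$ norm is $\sum_{a\ge1}|(u_d)_a|^4/N_a\le C/d$. So the projections $P_i$ change the product only by $o_*(1)$.

We may assume that the family is closed under conjugation. Expand a mixed moment of statistics of orders $r_1,\dots,r_s$. Because of the projections, a term vanishes if some index lies in only one cycle. Among the other terms, those with an index in three or more cycles involve fewer than $\frac12\sum r_l$ indices, and are negligible. So we may assume that each index lies in exactly two cycles. Each such pattern of coincidences occurs $(1+o(1))n^{\sum r_l/2}$ times.

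By (F3) and the moment bounds, the limit of the expectation of a pattern is obtained by replacing the $t_{ij}$ by independent normal variables. This limit is zero unless every edge lies in two cycles. Suppose that two cycles share an edge. No third cycle meets its endpoints, so they must also share the neighboring edges, and hence they coincide. The surviving patterns are thus pairings of identical cycles.

A given ordered cycle coincides with $2r$ ordered tuples if $r\ge3$, and with two if $r=2$. This gives Wick's formula with the stated covariances.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $L=L(z)$. For $T\subset\{1,\dots,n\}$, let $L_T=\prod_{i\in T}P_i\prod_{i\notin T}\E_i\,L$. These Hoeffding components are orthogonal. Put $L^{(r)}=\sum_{|T|=r}L_T$. By rotation invariance, $\E[L\mid x_i]$ is constant. Hence $L^{(1)}=0$ and $L^\circ=\sum_{r\ge2}L^{(r)}$.

\medskip\noindent\textit{Step 1. Differences of the log-determinant.}
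Fix $r\ge2$, and take $Y=(x_{r+1},\dots,x_n)$ in \eqref{H}. Then
\[
L=\tr\log(\bA_Y-z\bI)+\tr\log\bH .
\]
Indeed, the two sides are analytic in the upper half-plane, they have the same exponential, and their difference vanishes as $z\to i\infty$.

For $T\subset\{1,\dots,r\}$, the principal submatrix $\bH_T$ depends only on $Y$ and $(x_i)_{i\in T}$. Therefore
\begin{equation}\label{PL}
P_1\cdots P_rL=P_1\cdots P_r\,\theta(1),\qquad \theta(s)=\sum_{T\subset\{1,\dots,r\}}(-1)^{r-|T|}\tr\log(\bD+s\bE)_T .
\end{equation}
For $0\le s\le1$, the matrix $\bD+s\bE$ is a convex combination of $\bD$ and $\bH$, so its imaginary part is at most $-\eta\bI$. Consequently $|\theta^{(j)}(s)|\le C(\|\bE\|/\eta)^j$ for $1\le j\le r+1$.

We have $\theta(0)=0$ and
\[
\frac{\theta^{(j)}(0)}{j!}=\frac{(-1)^{j-1}}j\sum_T(-1)^{r-|T|}\tr(\bD_T^{-1}\bE_T)^j .
\]
The alternating sum keeps only the closed walks of length $j$ that visit all $r$ vertices. There are none for $j<r$. Taylor's formula gives
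\begin{equation}\label{thetab}
|\theta(1)|\le C(\|\bE\|/\eta)^r .
\end{equation}
Carrying it one order further and using Lemma \ref{mean}, we also get
\begin{equation}\label{thetae}
n^{r/2}\theta(1)=\frac{(-1)^{r-1}m^r}{r}\sum_{\pi}\prod_{j=1}^rK(x_{\pi(j)},x_{\pi(j+1)})+o_*(1).
\end{equation}
Here $\pi$ runs over the permutations of $\{1,\dots,r\}$, and $\pi(r+1)=\pi(1)$.

\medskip\noindent\textit{Step 2. The variance and the high orders.}
By orthogonality and symmetry, and then by \eqref{PL}, \eqref{thetab} and Lemma \ref{block},
\[
\sum_j\binom jr\|L^{(j)}\|_2^2=\binom nr\|P_1\cdots P_rL\|_2^2\le C_r\Big(\frac{(1+|z|^2)(1+\eta^{-1})}{\eta}\Big)^{2r}.
\]
Since $L^{(1)}=0$, the case $r=2$ proves \eqref{varL}. The case $r=3$ gives, for fixed $z$,
\begin{equation}\label{tail}
\sum_{j>r_0}\|L^{(j)}\|_2^2\le Cr_0^{-3}\qquad(r_0\ge2).
\end{equation}

\medskip\noindent\textit{Step 3. The components of fixed order.}
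By \eqref{PL}, $L_{\{1,\dots,r\}}=P_1\cdots P_r\E_Y\theta(1)$. Apply Lemma \ref{decor} to \eqref{thetae}. For $r\ge3$, the edges of a cycle are distinct, so the first claim of that lemma applies. For $r=2$, we use the second claim, and $P_1$ removes the constant $c_d$. Lemma \ref{mean} then gives
\[
n^{r/2}L_{\{1,\dots,r\}}=\frac{(-1)^{r-1}}r\,P_1\cdots P_r\sum_\pi\prod_{j=1}^rg_{z,d}(x_{\pi(j)},x_{\pi(j+1)})+o_*(1).
\]
The errors for different sets of size $r$ are orthogonal, and there are fewer than $n^r$ such sets. Hence
\begin{equation}\label{Lr}
\Big\|L^{(r)}-\frac{(-1)^{r-1}}rW_r(g_{z,d})\Big\|_2\to0 .
\end{equation}

\medskip\noindent\textit{Step 4. Conclusion.}
The kernels $g_{z,d}$ satisfy the hypotheses of Lemma \ref{cycles}, with limit $g_z$. Use \eqref{tail} and \eqref{Lr}, letting first $d\to\infty$ and then $r_0\to\infty$. We obtain a joint Gaussian limit and the convergence of the covariances to
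\[
\frac12\Cov\big(g_z(Z)^2,g_w(Z)^2\big)+2\sum_{r\ge3}\frac{\omega(z,w)^r}r=\mathcal C(z,w).
\]

A nonzero $\delta_d$ replaces $z$ by $z-\delta_d$, and this preserves \eqref{varL}. By Cauchy's estimate and \eqref{varL}, the maps $z\mapsto L^\circ(z)\in L^2$ are locally Lipschitz, uniformly in $d$. So $\delta_d$ may be replaced by $\delta$, and the theorem is proved.

To obtain Remark \ref{dependent}, note that $(\tr\bS^2)^\circ=W_2(p_d)$, and include this statistic when applying Lemma \ref{cycles}. \qed

\subsection{Proof of Theorem \ref{t2}}

The map $\upsilon(x)=(x-i)/(x+i)$ sends $\mathbb R\cup\{\infty\}$ onto the unit circle. Let $\|\varphi\|_{(6)}$ be the $C^6$ norm of $\varphi\circ\upsilon^{-1}$ on the circle. We first show that
\begin{equation}\label{varphi}
\|(\tr\varphi(\bA))^\circ\|_2\le C\|\varphi\|_{(6)} .
\end{equation}

For $|\zeta|<1$, put $z=i(1+\zeta)/(1-\zeta)$. Then
\[
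1-\frac{\zeta}{\upsilon(x)}=\frac{2i}{z+i}\cdot\frac{x-z}{x-i},\qquad\text{so}\qquad
L^\circ(z)-L^\circ(i)=-\sum_{j\ge1}\frac{\zeta^j}j\big(\tr\upsilon(\bA)^{-j}\big)^\circ .
\]
We have $(1+|z|^2)/\eta\le4/(1-|\zeta|)$ and $\eta\ge(1-|\zeta|)/2$. Thus \eqref{varL} gives $\|L^\circ(z)\|_2\le C(1-|\zeta|)^{-4}$. Cauchy's formula on the circle $|\zeta|=j/(j+1)$, together with conjugation, yields
\[
\|(\tr\upsilon(\bA)^{\pm j})^\circ\|_2\le Cj^5 .
\]
The Fourier coefficients $\hat\varphi_j$ of $\varphi\circ\upsilon^{-1}$ satisfy $\sum|j|^5|\hat\varphi_j|\le C\|\varphi\|_{(6)}$. This proves \eqref{varphi}.

Now let $\varphi_\eta$ be the convolution of $\varphi$ with the Poisson kernel $\eta/(\pi(x^2+\eta^2))$. Integration by parts gives
\[
\tr\varphi_\eta(\bA)=\frac1\pi\int\varphi'(x)\,\Im L(x+i\eta)\,dx .
\]
After centering, Riemann sums approximate this integral in $L^2$, uniformly in $d$, by the Lipschitz bound in Step 4 above. So Theorem \ref{t1} shows that $(\tr\varphi_\eta(\bA))^\circ$ is asymptotically normal. Its variance converges to the expression under the limit in the definition of $V(\varphi)$.

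Finally, $\|\varphi_\eta-\varphi\|_{(6)}\to0$ as $\eta\downarrow0$. On compact sets this holds because $\varphi^{(6)}$ is uniformly continuous. Near infinity, $\varphi_\eta/\eta$ is an analytic function of $1/x$, with bounds uniform in $\eta\le1$. By \eqref{varphi}, the limit $V(\varphi)$ exists and the theorem follows. \qed

\subsection{Proof of Theorem \ref{t3}}

The Appendix shows that Assumption \ref{a3} holds with $f=\sqrt\kappa\,b_\ell h_\ell$ and $\delta=\sum_{a\ge\ell}b_a$. Thus $\mu=\sqrt\kappa\,b_\ell$ and $\nu=0$, and \eqref{meq} becomes
\[
\frac1m=-z+\sum_{a>\ell}b_a+\frac{b_\ell}{1+\kappa b_\ell m}.
\]
This is the equation of a scaled and shifted Mar\v cenko--Pastur law on $[0,\infty)$. Hence $m(z)$ is continuous at $z=-\lambda$, and its value there is the positive solution in the statement.

At that point, $b_\ell m/(1+\kappa b_\ell m)$ and $\kappa b_\ell m/(1+\kappa b_\ell m)$ are both less than one. Their product is $\omega$, so $\omega<1$. Also $g_{-\lambda}=\sqrt\omega\,h_\ell$. Therefore $\mathcal C(z,w)\to\sigma^2$ as $z,w\to-\lambda$.

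The matrix $\bA$ is positive semidefinite by the Schur product theorem. Let $\varrho$ be a smooth function that equals $1$ for $|x+\lambda|\ge\lambda$ and $0$ for $|x+\lambda|\le\lambda/2$. For $0<\eta<\lambda/4$,
\[
L(-\lambda+i\eta)-\log\det(\bA+\lambda\bI)=\tr\tilde\varphi_\eta(\bA),\qquad \tilde\varphi_\eta(x)=\varrho(x)\log\Big(1-\frac{i\eta}{x+\lambda}\Big).
\]
Since $\|\tilde\varphi_\eta\|_{(6)}\le C\eta$, \eqref{varphi} bounds the centered difference by $C\eta$ in $L^2$. Apply Theorem \ref{t1} at $-\lambda+i\eta$, and let $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{t4}}

Apply Remark \ref{fixed} to $F=\mathbf 1_{[\tau,\infty)}$. Integration by parts gives $\E F(Z)h_a(Z)=c_a$, and $\E F(Z)^2=c_0$. \qed

\appendix
\section{Supplementary calculations}

\textit{Proof of (F2).} Let $T$ be a coordinate of a uniform point on the unit sphere of $\mathbb R^{d-1}$. Laplace's formula for the Gegenbauer polynomials is
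\[
N_a^{-1/2}Q_a(\sqrt d\,s)=\E\big(s+i\sqrt{1-s^2}\,T\big)^a .
\]
The base has modulus at most one. So for $a\ge J$, the right side is bounded in modulus by $\E(s^2+T^2)^{J/2}\le C_J(|s|^J+d^{-J/2})$. Multiply by $u_a^2$ and sum over $a$.

\medskip\noindent\textit{Uniqueness in \eqref{meq}, and the bound $|\omega|<1$.} Let $m_1,m_2$ be nonreal solutions at $z_1,z_2$, and define $g_1,g_2$ from them by \eqref{g}. Since $f-\mu h_\ell$ is orthogonal to $h_\ell$,
\[
\omega_{12}:=\E g_1(Z)g_2(Z)=m_1m_2\Big(\nu+\frac{\mu^2}{(1+\mu\sqrt\kappa\,m_1)(1+\mu\sqrt\kappa\,m_2)}\Big).
\]
Subtracting the two equations gives
\[
(z_1-z_2)\,m_1m_2=(m_1-m_2)(1-\omega_{12}).
\]
Take $z_2=\bar z_1$ and $m_2=\bar m_1$. If $\Im m_1\,\Im z_1>0$, we find $\E|g_1(Z)|^2=1-|m_1|^2\,\Im z_1/\Im m_1<1$. By the Cauchy--Schwarz inequality, $|\omega_{12}|<1$ for any two solutions with this sign condition. Taking $z_1=z_2$ then gives $m_1=m_2$. Existence follows from the proof of Lemma \ref{mean}.

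\medskip\noindent\textit{Assumption \ref{a3} in Theorem \ref{t3}.} Here $F_d(t)=\sqrt n\,\chi(t/\sqrt d)$. For $|t|\le\sqrt d$,
\[
F_d(t)=\sqrt n\sum_{a<\ell}b_ad^{-a/2}t^a+\sqrt{n/d^\ell}\,\big(b_\ell t^\ell+\rho_d(t)\big),\qquad |\rho_d(t)|\le\chi(1)\,|t|^{\ell+1}/\sqrt d .
\]
Let $p_d$ be the projection of $F_d$ on the polynomials of degree less than $\ell$. It is the first sum plus a polynomial whose coefficients in the basis $Q_a$ are bounded.

We have $n/d^\ell\to\kappa/\ell!$, and $t^\ell$ minus its projection converges to $\sqrt{\ell!}\,h_\ell$. So $f_d=F_d-p_d$ is $O_*(1)$ and converges to $\sqrt\kappa\,b_\ell h_\ell$. By \eqref{add},
\[
\delta_d=\chi(1)-\frac{p_d(\sqrt d)}{\sqrt n}=\sum_{a\ge\ell}b_a+O\big(\sqrt{N_{\ell-1}/n}\big)\longrightarrow\sum_{a\ge\ell}b_a .
\]

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aizenman, M., Lebowitz, J. L. and Ruelle, D. (1987). Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \textit{Comm. Math. Phys.} 112.

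Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \textit{Ann. Probab.} 32.

Bai, Z. D. and Yao, J. (2005). On the convergence of the spectral empirical process of Wigner matrices. \textit{Bernoulli} 11.

Banerjee, D. and Ma, Z. (2017). Optimal hypothesis testing for stochastic block models with growing degrees. Preprint.

Beckner, W. (1992). Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$. \textit{Proc. Natl. Acad. Sci. USA} 89.

Bubeck, S., Ding, J., Eldan, R. and R\'acz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. \textit{Random Structures Algorithms} 49.

Chatterjee, S. (2008). A new method of normal approximation. \textit{Ann. Probab.} 36.

Cheng, F. and Mikulincer, D. (2026). Marchenko--Pastur law for tensor powers of exchangeable unconditional vectors. arXiv:2607.21759.

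Cheng, X. and Singer, A. (2013). The spectrum of random inner-product kernel matrices. \textit{Random Matrices Theory Appl.} 2.

Do, Y. and Vu, V. (2013). The spectrum of random kernel matrices: universality results for rough and varying kernels. \textit{Random Matrices Theory Appl.} 2.

Dubova, S., Lu, Y. M., McKenna, B. and Yau, H.-T. (2023). Universality for the global spectrum of random inner-product kernel matrices in the polynomial regime. Preprint.

El Karoui, N. (2010). The spectrum of kernel random matrices. \textit{Ann. Statist.} 38.

Fan, Z. and Montanari, A. (2019). The spectral norm of random inner-product kernel matrices. \textit{Probab. Theory Related Fields} 173.

Ghorbani, B., Mei, S., Misiakiewicz, T. and Montanari, A. (2021). Linearized two-layers neural networks in high dimension. \textit{Ann. Statist.} 49.

Gu\'edon, O., Lytova, A., Pajor, A. and Pastur, L. (2014). The central limit theorem for linear eigenvalue statistics of the sum of independent matrices of rank one. arXiv:1310.2506.

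Hirsch, C., Nam, K., Otto, M. and Svane, A. M. (2026). Central limit theorem for linear eigenvalue statistics of random spatial networks. arXiv:2611.24128.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \textit{Ann. Math. Statist.} 19.

Houdr\'e, C. (1997). The iterated jackknife estimate of variance. \textit{Statist. Probab. Lett.} 35.

Kogan, D., Nandy, S. and Huang, J. (2024). Extremal eigenvalues of random kernel matrices with polynomial scaling. Preprint.

Liu, Z., Hu, J., Bai, Z. and Song, H. (2022). A CLT for the LSS of large dimensional sample covariance matrices with unbounded dispersions. arXiv:2205.07280.

Lu, Y. M. and Yau, H.-T. (2022). An equivalence principle for the spectrum of random inner-product kernel matrices with polynomial scalings. Preprint.

Lytova, A. (2018). Central limit theorem for linear eigenvalue statistics for a tensor product version of sample covariance matrices. \textit{J. Theoret. Probab.} 31.

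Misiakiewicz, T. (2022). Spectrum of inner-product kernel matrices in the polynomial regime and multiple descent phenomenon in kernel ridge regression. Preprint.

Muirhead, R. J. (1982). \textit{Aspects of Multivariate Statistical Theory}. Wiley.

Rasmussen, C. E. and Williams, C. K. I. (2006). \textit{Gaussian Processes for Machine Learning}. MIT Press.

Taqqu, M. S. (1977). Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. \textit{Z. Wahrsch. Verw. Gebiete} 40.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} 12.

Yin, Y. and Zhou, W. (2026). The geometry of spectral fluctuations: on near-optimal conditions for universal Gaussian CLTs, with statistical applications. arXiv:2605.11372.

\endgroup
\end{document}
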